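# The connective Morava K-theories of all mod p Eilenberg–MacLane spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute $k(n)_*K(\mathbb Z/p,q)$ as a $k(n)_*$-module for every prime $p$, every height $n\ge1$ and every $q\ge1$. We give a basis for each page of the $v_n$-Bockstein spectral sequence and closed formulas for the lengths of its differentials. The answer was previously known for $q\le2$.

## 1. Introduction

Fix a prime $p$ and $n\ge1$. Write $\mathbb F=\mathbb F_p$, $\nu=p^n-1$ and $K_q=K(\mathbb Z/p,q)$. Then $k(n)_*=\mathbb F[v]$ with $|v|=2\nu$.

For a space $X$ of finite type, the Atiyah–Hirzebruch spectral sequence for $K(n)^*X$ has, after reindexing, pages $E_r(X)\otimes\mathbb F[v^{\pm1}]$. Here $E_1(X)=H^*(X;\mathbb F)$, the differential $d_r$ has degree $2r\nu+1$, and $d_1$ is the Milnor operation $Q_n$ up to a unit. This is the $v$-Bockstein spectral sequence, and its differentials are also the Adams differentials for $k(n)$. A class survives to $E_r$ exactly when it lifts to $(k(n)/v^r)^*X$.

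Since $k(n)$ is an $A_\infty$ ring [Ro], the module $k(n)\wedge X_+$ is a wedge of suspensions of $k(n)$ and of the $k(n)/v^r$. A summand $\Sigma^dk(n)/v^r$ corresponds to a $d_r$ with source in degree $d$. So the spectral sequence determines $k(n)_*X$ and $k(n)^*X$.

### Previous results

Ravenel and Wilson [RW] computed the periodic groups $K(n)_*K_q$; see [JW, Appendix] for $p=2$. That calculation does not see the $v$-torsion.

The connective case $q=1$ is classical. Davis and Wilson [DW1] computed $k(1)_*K_2$ at $p=2$, with the stated aim of developing methods for the connective K-theory of all the $K_q$. Davis, Ravenel and Wilson [DRW] then computed $k(n)_*K_2$ for all $n$ and $p$. This was used to calculate $ku_*K_2$ [DW2] and $ko_*K_2$ [D].

For $q\ge3$ there are partial low-degree calculations of connective K-theory [DW3], and Tamanoi [T] determined the classes that lift to $BP$. I know of no earlier determination of $k(n)_*K_q$ for any $q\ge3$.

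### Statement of the theorem

Let $\alpha_i,\beta_i$ ($i\ge0$) be symbols of degree $2p^i$. Give $\alpha_i$ *weight* 1 and $\beta_i$ weight 2. For a finite set $K$ of indices put $\alpha^K=\prod_{i\in K}\alpha_i$ and $\|K\|=\sum_{i\in K}p^i$.

The even-degree primitives of $H^*K_q$ have a basis $[\mu]$ indexed by the monomials $\mu=\alpha^K\beta_0^{m_0}\beta_1^{m_1}\cdots$ of weight $q$. Up to sign, $[\mu]=\theta\iota_q$, where $\theta$ is the Milnor basis element dual to $\tau^K\xi_1^{m_1}\xi_2^{m_2}\cdots$. For $p=2$ we put $\tau_i=\zeta_{i+1}$ and $\xi_i=\zeta_i^2$, where the $\zeta_i$ are Milnor's generators.

Let $T_j$ be the span of the monomials in $\beta_i$ ($i\ge j$) and $\alpha_i$ ($i>n+j$). Put $[n]=\{0,\dots,n-1\}$. Every monomial either equals $\alpha^I$ with $I\subset[n]$, or lies in exactly one of the *blocks*
$$Y(j,I)=T_j\cdot\alpha^I\beta_j,\qquad Z(j,I)=T_j\cdot\alpha^I\alpha_{n+j}\qquad(j\ge0,\ I\subset[n]).$$
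We call $j$ the *level*. For $S\subset\mathbb Z/(n+1)=\{0,\dots,n\}$ put
$$\delta_j(S)=\sum_{\substack{0\le u<j\\ u\bmod(n+1)\,\in\, S}}\big((p-1)p^{j-1-u}-1\big).$$
Define the *length* of a block, and of each monomial in it, by
$$\ell(Y(j,I))=p^j-\delta_j(I\cup\{n\}),\qquad \ell(Z(j,I))=1+\delta_j(I).$$
Put $\ell(\alpha^I)=\infty$.

For $j\ge1$, each monomial $\mu$ in the following table has a *partner* $\hat\mu$, a symbol of odd degree with the same weight and the same length $\ell$.

| block of $\mu$ | degree of $\hat\mu$ | birth page of $\hat\mu$ |
|---|---|---|
| $Y(j,I)$, $0\in I$ | $\deg\mu+2\ell\nu+1$ | $\ell-1$ |
| $Y(j,I)$, $0\notin I$ | $\deg\mu+2\ell\nu+1$ | $p^j+1-\ell$ |
| $Z(j,I)$, $0\in I$ | $\deg\mu-2\ell\nu-1$ | $p^j-\ell$ |

**Theorem A.** *For all $p$, $n\ge1$, $q\ge1$ and $r\ge1$, the Hopf algebra $E_r(K_q)$ is primitively generated. With $\mu$ ranging over monomials of weight $q$, the following hold.*

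1. *The even primitives have basis the $[\mu]$ with $\ell(\mu)\ge r$.*
2. *On even primitives, $\ker d_r$ is spanned by all these $[\mu]$ except those of type $Y$ and length $r$.*
3. *The even primitives that are $d_r$-boundaries are spanned by the $[\mu]$ of type $Z$ and length $r$.*
4. *For $r\ge2$, the odd primitives have a basis indexed, preserving degree, by the $\hat\mu$ with $\operatorname{birth}(\hat\mu)<r\le\ell(\mu)$.*

The odd primitives of $E_1(K_q)$ have degrees $|\mu|+1$, for $\mu$ of weight $q-1$. So for every $r$ the theorem gives the Poincaré series of $E_r(K_q)$:
$$P_r(t)=\prod_{\ell(\mu)\ge r}\frac{1-t^{p|\mu|}}{1-t^{|\mu|}}\ \prod_{x}(1+t^{|x|}),$$
where $x$ runs over the basis of odd primitives.

**Corollary B.** *As an $\mathbb F[v]$-module, unreduced $k(n)_*K_q$ is*
$$\mathbb F[v]\otimes G_\infty\ \oplus\ \bigoplus_{r\ge1}\mathbb F[v]/(v^r)\otimes G_r,$$
*where $G_r$ and $G_\infty$ have Poincaré series*
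$$\frac{P_r(t)-P_{r+1}(t)}{1+t^{2r\nu+1}}\qquad\text{and}\qquad\prod_{I\subset[n],\,|I|=q}\frac{1-t^{2p\|I\|}}{1-t^{2\|I\|}}.$$

The proof does not use [RW], so it also reproves that $K(n)_*K_q$ has rank $p^{\binom nq}$.

**Corollary C.** *An even primitive of $H^*K_q$ lifts to $k(n)^*K_q$ if and only if it involves no $[\mu]$ of type $Y$. For any space $X$ and any $x\in H^{2m}(X;\mathbb F)$, the power $x^{p^j}$ lifts to $(k(n)/v^r)^*X$ with $r=p^j-\delta_j(\{n\})$. This $r$ is best possible for every $m\ge1$.*

The last two statements follow from $\iota_{2m}^{p^j}=\pm[\beta_j^m]$.

**Example.** Take $p=2$ and $n=1$. For $j=1,2,\dots$, the block $Y(j,\emptyset)$ has length $2,4,7,13,24,\dots$ and $Z(j,\{0\})$ has length $1,2,4,9,19,\dots$. These are the sequences $h$ and $h'$ of [DW1]. The blocks $Y(j,\{0\})$ first occur for $q=3$, and their length $j+1$ grows only linearly.

**Method.** We treat all $q$ at once. Steenrod operations, viewed as maps between the spaces $K_q$, act on the spectral sequences. So do the products $K_q\times\mathbb CP^\infty\to K_{q+2}$. The blocks are modules over these operators, and there are very few morphisms between them. Induction on the level then forces the differentials. We do not treat multiplicative extensions, or the coefficient groups $\mathbb Z$ and $\mathbb Z/p^m$ for $m>1$.

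## 2. Homology of a primitively generated Hopf algebra

We need a natural form of Browder's calculation [B]. Let $H$ be a connected, commutative, primitively generated differential Hopf algebra of finite type, with $d$ of odd degree. Write $L=L^+\oplus L^-$ for its even and odd primitives, and $F$ for the $p$th power. Put
$$A=L^-/dL^+\ \oplus\ L^+/(L^+\cap\ker d).$$
Write elements of the second summand as $\langle y\rangle$; this symbol stands for $y^{p-1}dy$. Define $\partial:A\to L^+$ by $\partial x=dx$ and $\partial\langle y\rangle=d(y^{p-1}dy)$. The latter is $0$ for odd $p$ and $(dy)^2$ for $p=2$. Put
$$M=\sum_{k\ge0}F^k\partial A,\qquad N=\ker\big(\mathbb F[F]\otimes A\to M\big).$$

**Lemma 2.1.** *The homology of $H$ is primitively generated. Its even primitives are $(L^+\cap\ker d)/M$. The formula $\lambda(F^k\otimes a)=a(da)^{p^k-1}$ identifies $N/FN$ with its odd primitives. There is an exact sequence*
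$$0\to\ker(F|M)\to N/FN\to A\to M/FM\to0.$$

*Proof.* In any commutative differential graded $\mathbb F$-algebra, two kinds of operations are additive modulo boundaries.

* The operation $y\mapsto y^{p-1}dy$ for even $y$. The error is the boundary of the integral polynomial $((y_1+y_2)^p-y_1^p-y_2^p)/p$.
* The operation $u\mapsto u(du)^{p^k-1}$ for odd $u$, or for any $u$ if $p=2$. The error is $u_1f_1+u_2f_2$, where the $f_i$ are polynomials in $z_i=du_i$ with $z_1f_1+z_2f_2=0$ identically. So it is the boundary of $u_1u_2$ times a polynomial in the $z_i$.

Thus $\lambda$ is well defined and linear modulo boundaries, and it takes $N$ to cycles. Additivity in $H\otimes H$ shows that their classes are primitive. Additivity of $u(du)^{p-1}$ shows that $\lambda(FN)$ consists of boundaries.

By [MM], $H$ is the restricted enveloping algebra of $L$. Let $C$ be the subalgebra generated by $L\cap\ker d$, which contains $FL$. Then $H$ is $C$-free on the Poincaré–Birkhoff–Witt (PBW) monomials in a basis of a complement of $L\cap\ker d$.

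For $p=2$, this identifies $H$, as a complex, with the Koszul complex of $C$ on $D=dL$. For odd $p$, it identifies $H$ with the tensor product of:

* the Koszul complex on $D=dL^-$ of the algebra generated by $L^+\cap\ker d$;
* the exterior algebra on $(L^-\cap\ker d)/dL^+$;
* complexes with basis $y^k,\ y^kdy$ ($k<p$), whose homology has basis $1,\ y^{p-1}dy$.

The graded $\mathbb F[F]$-module $N_D=\ker(\mathbb F[F]\otimes D\to L)$ is free. By PBW, a basis of it is a regular sequence generating the kernel of $\operatorname{Sym}D\to C$, and the coefficient algebra of the Koszul complex is free over the image. So the Koszul homology is additively the quotient of that algebra by $(D)$, tensored with an exterior algebra on $N_D/FN_D$. A relation $\sum F^k\otimes da_k$ gives the cycle $\sum a_k(da_k)^{p^k-1}$.

Now $N$ is an extension of $N_D$ by the free module on $(L^-\cap\ker d)/dL^+$ and, for odd $p$, on the $\langle y\rangle$. For $p=2$ we identify $F^k\otimes\langle y\rangle$ with $F^{k+1}\otimes dy$. It follows that the asserted primitives are independent, and that their PBW series is the Poincaré series of the homology.

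The restricted enveloping algebra of the primitives always injects into a connected Hopf algebra [MM]. So there are no other primitives, and these generate. The exact sequence is the snake lemma for multiplication by $F$. ∎

## 3. Operators on the spectral sequence

### The first page

Cup products make $\bigoplus_qQH_*K_q$ a ring, in which $q$ is the weight. Let $e,\alpha_i$ be the generators of $H_1K_1$ and $H_{2p^i}K_1$. Let $\beta_i\in H_{2p^i}K_2$ come from $\mathbb CP^\infty$. We use the following standard description; see [W, §8], [Mi], [Mn], [K]. Formulas are stated up to sign.

**(H1)** $H^*K_q$ is primitively generated and free graded commutative (polynomial if $p=2$). The monomials $\mu$ and $e\mu$ of weight $q$ form a basis of $QH_*K_q$. Brackets denote the dual basis of primitives. For odd $p$ the $\alpha_i$ are exterior; for $p=2$, $\alpha_i^2=\beta_{i+1}$.

**(H2)** Let $s$ raise all indices by one. Then $[\mu]^p=[s\mu]$. For $p=2$, also $[e\mu]^2=[\alpha_0\,s\mu]$.

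**(H3)** If $\alpha_n$ does not occur in $\mu$, then $Q_n[e\mu]=[\alpha_n\mu]$ and $Q_n[\beta_0\mu]=[e\alpha_n\mu]$. The other basis elements are killed by $Q_n$.

**(H4)** A Steenrod operation $\theta$, as a map $K_q\to K_{q+|\theta|}$, acts on indecomposables through the multiplicative coaction
$$\alpha_i\mapsto\alpha_i\otimes1+\sum_k\beta_{i-k}^{p^k}\otimes\tau_k,\qquad\beta_i\mapsto\sum_k\beta_{i-k}^{p^k}\otimes\xi_k.$$

To check these, recall that the primitives have basis $\theta\iota_q$, with $\theta$ a Milnor basis element of excess at most $q$. A monomial pairs with $\theta\iota_q$ as its image under $e\mapsto1$, $\alpha_i\mapsto\tau_i$, $\beta_i\mapsto\xi_i$ pairs with $\theta$, where $\xi_0=1$. Then (H3) and (H4) are Milnor's coproduct formula. Statement (H2) follows by restriction to products of copies of $K_1$ and $\mathbb CP^\infty$.

### Modules

A *module* is a vector space graded by degree and weight, with operators $\beta_i$ of bidegree $(2p^i,2)$ and Steenrod operators $\theta$ of bidegree $(0,|\theta|)$. Morphisms commute with the operators and may shift bidegree.

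The *twist* $\Phi U$ of a module $U$ has degrees multiplied by $p$, and the same weights and Steenrod action. On it $\beta_0$ acts as zero, and $\beta_{i+1}$ acts as $\beta_i$ does on $U$. Let $R$ be the module spanned by the monomials $\mu\ne1$.

The spectral sequence is multiplicative. Its pages are commutative, being subquotients of $H^*X$, and they satisfy the Künneth formula by induction on $r$. This holds for $p=2$ as well. By Lemma 2.1, each $E_r(K_q)$ is a primitively generated Hopf algebra, and its even primitives are a subquotient of those of $E_1$.

Dualize the primitives and sum over $q\ge1$. Write the even part as $\mathcal C_r/\mathcal B_r$ and the odd part as $O_r$. Here $\mathcal B_r\subset R$ is the annihilator of the even primitives of $E_1$ that survive to $E_r$, and $\mathcal C_r\subset R$ is the annihilator of those that become zero there.

These are modules. Each $\theta$ is an H-map. The product $K_q\times\mathbb CP^\infty\to K_{q+2}$ is biadditive, so it sends a primitive $x\in E_r(K_{q+2})$ to $\sum x_it^{p^i}\in E_r(K_q)[t]$ with $x_i$ primitive. The operator $\beta_i$ is dual to $x\mapsto x_i$.

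**Lemma 3.1.**

1. *$\mathcal B_r$ and $\mathcal C_r$ are closed under multiplication by $\alpha_i$ for $i<n$.*
2. *Every nonconstant monomial in the $\beta_i$ lies in $\mathcal C_r$.*
3. *If $r>p^j$, then $\beta_j\mathcal C_r\subset\mathcal B_r$.*

*Proof.* The spectral sequence of the lens space $L^{2p^n-1}\subset K_1$ collapses for degree reasons. The product $K_q\times L^{2p^n-1}\to K_{q+1}$ then gives (1). Collapse for products of $\mathbb CP^\infty$ gives (2).

For (3) we follow [DW1, Lemma 3.2]. The product defining $\beta_j$ factors through $K_q\times K_2$. So it suffices to show that $t^{p^j}$ is not in the image of $E_r(K_2)\to E_r(\mathbb CP^\infty)$.

If it were, some class in $(k(n)/v^r)^*K_2$ would restrict to $t^{p^j}$ plus higher powers of $t$. Its pullback along $p:\mathbb CP^\infty\to\mathbb CP^\infty$ has leading term $v^{p^j}t^{p^{n+j}}\ne0$, since $[p](t)=vt^{p^n}+\cdots$. But the composite $\mathbb CP^\infty\xrightarrow{p}\mathbb CP^\infty\to K_2$ is null. ∎

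### Turning a page

Let $V:R\to\Phi R$ be dual to $F$. It sends $s\mu$ to $\mu$ and kills monomials containing $\alpha_0$ or $\beta_0$. Dualizing $d_r$, $\partial$ and $F$ gives
$$f:O_r\to\mathcal C_r/\mathcal B_r,\qquad\operatorname{im}f=\mathcal B_{r+1}/\mathcal B_r,$$
$$g:\mathcal C_r\to\widetilde O_r:=\ker f\oplus\Phi(\mathcal B_{r+1}/\mathcal B_r),$$
$$\bar V:\mathcal C_r\to\Phi(\mathcal C_r/\mathcal C_{r+1}).$$
Put $\mathcal C_r'=\ker\bar V$. Lemma 2.1 says that
$$\mathcal C_{r+1}=\mathcal C_r'\cap\ker g=\bigcap_{k\ge0}\ker(gV^k),\tag{1}$$
and gives an exact sequence
$$0\to\widetilde O_r/g(\mathcal C_r')\to O_{r+1}\to\operatorname{coker}\bar V\to0.\tag{2}$$

Both $f$ and $g$ preserve weight and lower degree by $2r\nu+1$. The twist of a class of degree $d$ is placed in degree $pd+2r\nu+1$ in $\widetilde O_r$, and in degree $pd-2r\nu-1$ in $\operatorname{coker}\bar V$.

All these maps are module morphisms. For $\theta$ this is naturality of Lemma 2.1. For $\beta_i$, apply the additivity statements from its proof in $E_r(K_q)[t]$. For example, $y^{p-1}dy$ maps to $\sum y_i^{p-1}dy_i\,t^{p^{i+1}}$ modulo boundaries, which accounts for the twist.

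## 4. Blocks and the first differential

With complements and translations taken in $\mathbb Z/(n+1)$, the definition of $\delta$ gives
$$\delta_j(S)+\delta_j(S^c)=p^j-1-j,\tag{3}$$
$$\delta_{j+1}(S+1)=\delta_j(S)+\begin{cases}(p-1)p^j-1&n\in S,\\0&n\notin S.\end{cases}\tag{4}$$
Each $\delta_j(S)$ is nonnegative and nondecreasing in $j$. By (3), both kinds of length are nondecreasing in $j$. They depend only on $j$ and $I\cap[0,j)$. Moreover
$$j+1\le\ell(Y(j,I))\le p^j,\qquad\ell(Z(j,I))\le p^j-j.$$

By (H4), operators take $Y(j,I)$ into blocks $Y(j',I')$ with $j'\le j$. They take $Z(j,I)$ into blocks of type $Y$ and blocks $Z(j',I')$ with $j'\ge j$. In both cases $I'\subset I$ and $I'\cap[0,j')=I\cap[0,j')$, because removing $\alpha_i$ creates a $\beta$ of index at most $i$. Hence the following are submodules of $R$:

* $\mathcal B_r^0$, spanned by the monomials of type $Y$ and length $<r$;
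* $\mathcal C_r^0$, spanned by all monomials except those of type $Z$ and length $<r$.

Regard $T_j$ as a module, with $\beta_0,\dots,\beta_{j-1}$ set to zero. Then $\Phi T_j=T_{j+1}$. A subquotient of $R$ spanned by finitely many blocks is filtered by those blocks, and a block of level $j$ is a shifted copy of $T_j$. All filtrations below are finite, and their successive quotients are called *layers*.

The *odd blocks* $\hat Y(j,I)$ and $\hat Z(j,I)$ are the shifted copies of $T_j$ with bases the partners $\hat\mu$. Theorem A follows from the next statement.

**Theorem 4.1.** *For all $r$, $\mathcal B_r=\mathcal B_r^0$ and $\mathcal C_r=\mathcal C_r^0$. For $r\ge2$, $O_r$ is filtered by the odd blocks with $\operatorname{birth}<r\le\ell$, each occurring once.*

### Where odd blocks come from

Label $Y(j,I)$ by $(j,I\cup\{n\})$ and $Z(j,I)$ by $(j,I)$. Suppose the block labelled $(j,S)$ has length $r$ and generator $\gamma$. Let its *successor* $(j+1,S+1)$ have length $\ell$ and generator $\gamma'$. Both generators have weight $|S|+1$. From (4):

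| $S\cap\{n-1,n\}$ | successor | $\ell$ | $p\deg\gamma-\deg\gamma'$ |
|---|---|---|---|
| $\{n-1,n\}$ | type $Y$, $0\in I$ | $r+1$ | $2\nu$ |
| $\{n\}$ | type $Z$, $0\in I$ | $p^{j+1}-r$ | $-2-2p^{j+1}\nu$ |
| $\{n-1\}$ | type $Y$, $0\notin I$ | $p^{j+1}+1-r$ | $2+2(p^{j+1}+1)\nu$ |
| $\emptyset$ | type $Z$, $0\notin I$ | $r$ | $0$ |

Comparison with the table in §1 proves:

**Lemma 4.2.** *The odd blocks born on page $r$ are the twists of the $Y$-blocks of length $r$, shifted by $2r\nu+1$, and the twists of the blocks $Z(j,I)$ of length $r$ with $n-1\in I$, shifted by $-2r\nu-1$.*

The last row also shows that $V$ preserves $\mathcal C_r^0$. For $r\ge2$, the image $V\mathcal C_r^0$ is spanned by the monomials of $\mathcal C_r^0$ that do not contain $\alpha_{n-1}$.

**Lemma 4.3.** *Theorem 4.1 holds for $r=2$.*

*Proof.* Apply Lemma 2.1 to $Q_n$. By (H3), $\mathcal B_2$ is spanned by the blocks $Y(0,I)$, so $\mathcal B_2=\mathcal B_2^0$. Also, $\partial$ maps $L^-/dL^+$ isomorphically onto the span of the $[\mu]$ with $\mu$ in a block $Z(0,I)$.

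For $p=2$ we have in addition $\partial\langle[\beta_0\mu]\rangle=[\alpha_0\alpha_{n+1}s\mu]$. This lies in that span if $\alpha_{n-1}$ occurs in $\mu$. The remaining such classes fill the blocks $Z(1,I)$ with $0\in I$.

Taking $p$th powers, $M$ is spanned by the blocks $Z(j,I)$ with $I\cap[0,j)=\emptyset$ for odd $p$, and with $I\cap[0,j-1)=\emptyset$ for $p=2$. These are exactly the $Z$-blocks of length 1. So $\mathcal C_2=\mathcal C_2^0$.

As $F$ is injective on $M$, the new odd primitives are an extension of $\partial A\cap FM$ by $\ker\partial$. The first is spanned by the $[\mu]^p$ with $\mu$ of type $Z$ and length 1 containing $\alpha_{n-1}$. The second projects isomorphically onto the second summand of $A$ if $p$ is odd, and onto its part containing $\alpha_{n-1}$ if $p=2$.

By Lemma 4.2 we obtain all odd blocks born on page 1, except the $\hat Z(1,I)$ when $p=2$. Those are exactly the ones of length 1. ∎

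## 5. Morphisms between blocks

Call a module *$b$-negligible* if each of $\beta_0,\dots,\beta_b$ acts locally nilpotently. Let $\mathcal M_b$ be the quotient of the category of modules by this Serre subcategory. Blocks of level $>b$ vanish in $\mathcal M_b$. Blocks of level $\le b$ have no nonzero negligible submodule. There is an exact quotient functor $\mathcal M_b\to\mathcal M_{b-1}$, and $\Phi$ induces an exact functor $\mathcal M_{b-1}\to\mathcal M_b$.

For $a,c\le b$, a morphism $\phi:T_a\to T_c$ in $\mathcal M_b$ is represented by a map defined on a submodule with negligible quotient. The formula $\phi(x)=\beta_c^{-m}\phi(\beta_c^mx)$ extends it to a module morphism $T_a\to\beta_c^{-1}T_c$. Here we use that a given $\theta$ commutes with $\beta_c^{p^m}$ for large $m$.

**Lemma 5.1.** *If $\phi\ne0$, then $a\le c$, and there are a finite set $K\subset(n+a,\infty)$ and $k\in\mathbb Z$ such that $\phi(\alpha^K)$ is a nonzero scalar multiple of $\beta_c^k$. Moreover $K$ contains every $i>n+a$ with $c\le i\le n+c$.*

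*Proof.* If $c<a$, then $\beta_c$ kills the source and is injective on the target, so $\phi=0$.

Choose $K$ of least cardinality with $u=\phi(\alpha^K)\ne0$. By (H4), all Steenrod operations of positive degree kill $u$. Also by (H4), the coefficient of the pure power of $\beta_c$ in $\theta u$ is obtained by substituting $\beta_{c+i}\mapsto\xi_i$, $\alpha_{c+i}\mapsto\pm\tau_i$ in $u$ and pairing with $\theta$. This substitution is injective in each weight. So $u$ is a multiple of some $\beta_c^k$.

Any other set $K_1$ of the same cardinality has $\phi(\alpha^{K_1})=0$. Otherwise its image would be a multiple of the same power of $\beta_c$, by weight, although its degree is different.

Suppose $i$ is in the stated range and $i\notin K$. Then $Q_{i-c}\,\phi(\alpha_i\alpha^K)=\pm\beta_c^{p^{i-c}}u$. But $Q_{i-c}$ maps $\beta_c^{-1}T_c$ into the multiples of $\beta_{c+1},\beta_{c+2},\dots$, because every $\alpha$ in $T_c$ has index greater than $i$. This is a contradiction. ∎

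**Lemma 5.2 (digits).** *Suppose $0\le u\le\nu$ and $u$ is congruent modulo $\nu$ to a sum of $m\ge1$ powers of $p$. Then $m$ is at least the base-$p$ digit sum of $u$. If equality holds, the exponents reduced modulo $n$ give the expansion of $u$.*

*Proof.* Reduce the exponents modulo $n$ and carry cyclically. Each carry lowers the number of terms. The process ends at the representative in $[1,\nu]$. ∎

Give each block parameters $(j,I,\rho,\eta)$ so that its generator has weight $|I|+2-\eta$ and degree $2(\|I\|+p^j+\rho\nu)$, plus 1 if the block is odd.

| block | parameters | birth page |
|---|---|---|
| $Y(j,I)$ | $(j,I,0,0)$ | |
| $Z(j,I)$ | $(j,I,p^j,1)$ | |
| $\hat Y(j,I)$, $0\in I$ | $(j,I,\ell,0)$ | $\rho-1$ |
| $\hat Z(j,I)$ | $(j,I\setminus\{0\},p^j-\ell,0)$ | $\rho$ |
| $\hat Y(j,I)$, $0\notin I$ | $(j,I,\ell,0)$ | $p^j+1-\rho$ |

Odd blocks have $1\le\rho\le p^j$. Call those in the last row *high*, and the other odd blocks *low*.

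**Proposition 5.3 (rigidity).** *Let $\phi:U\to U'$ be a nonzero morphism in $\mathcal M_b$ between blocks of levels $a,c\le b$. Suppose it preserves weight and lowers degree by $2r\nu+1$, where $2\le r\le p^a$. Assume that an odd source is born before page $r$, and an odd target on or before page $r$.*

**(a)** *If $U'$ has type $Y$, then $U$ is its partner.*

**(b)** *If $U'=Z(c,[n])$, and either $a=c$ or $r\le\ell(U)$, then $n=1$, $a<c$ and $U=\hat Z(a,\{0\})$.*

**(c)** *It is impossible that $U=Y(a,\emptyset)$, $r<p^a$, and $\phi$ kills the generator.*

**(d)** *Let $U=Z(a,I)$. Suppose either that $r<\ell(U)$, or that $0\in I$ and one of $r=\ell(U)$, $a=c$ holds. Then $0\in I$ and $U'$ is the partner of $U$.*

*In (a) and (d), the two blocks have length $r$, and $\phi$ is a scalar multiple of the identity of $T_a$.*

*Proof.* Let the parameters be $(a,I,\rho,\eta)$ and $(c,I',\rho',\eta')$. Put $\epsilon=1$ if $U$ is even and $\epsilon=0$ otherwise. Take $K,k$ from Lemma 5.1. Comparing degrees and weights gives
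$$\|I\|+p^a+\|K\|+(\rho-r-\rho')\nu=\|I'\|+\epsilon+(k+1)p^c,\tag{D}$$
$$|I|-\eta+|K|=|I'|-\eta'+2k.\tag{W}$$
In all four parts, $\rho-r\ge1-p^a$. Also $0\le\|I\|,\|I'\|\le\nu$. Congruences are modulo $\nu$ unless stated otherwise.

**Case 1: $a=c$ and $K\ne\emptyset$.** Put $h=k-\|K\|/p^a+2\nu$. Then (D) becomes
$$\|I\|+(2p^a+\rho-r-\rho')\nu=\|I'\|+\epsilon+hp^a.$$
The left side is at least $\nu$, so $h\ge0$. Lemma 5.2 gives $|I|\le|I'|+1+h$. But $2\|K\|/p^a-|K|\ge4p^n-1$, so (W) gives $|I|\ge|I'|+2h+2$. This case is impossible.

**Case 2: $a=c$ and $K=\emptyset$.** Part (c) excludes this by hypothesis. We have
$$\|I\|+(\rho-r-\rho')\nu=\|I'\|+\epsilon+kp^a.\tag{5}$$

*(a)* Here $|I|=|I'|+2k$. Lemma 5.2 excludes both signs of $k$. So $k=0$, $I=I'$ and $r=\rho$. A block $\hat Z$ is born on page $\rho$, which is not before $r$. Hence $U=\hat Y(a,I)$.

*(b)* Here $n=|I|+1-2k$, so $k\le0$. Lemma 5.2 excludes $k<0$. For $k=0$, the left side of (5) is less than $\|I\|\le\|I'\|$, which is impossible.

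*(d)* Here $|I|=|I'|+1+2k$. If $k\ge0$, Lemma 5.2 gives $k=0$ and $I=I'\sqcup\{0\}$. Then $r=p^a-\rho'$. A high target would be born on page $r+1$. So $U'=\hat Z(a,I)$, and $r$ is its length.

Suppose $k<0$. Then $\|I\|+|k|p^a\equiv\|I'\|+1$ and $|I'|+1=|I|+2|k|$. If $0\notin I'$, this contradicts Lemma 5.2. It does so also if $0\in I$, after cancelling 1 from each side.

In the remaining case $0\in I'$, so $\rho'\le r+1$, and $0\notin I$, so $r<\ell(U)\le p^{a-1}$. Then $p^a-r-\rho'\ge1$. The left side of (5) is at least $\nu$ and the right side is less than $\nu$, a contradiction.

In (a) and (d), subtract from $\phi$ the multiple of the identity that agrees with it on the generator. The difference is zero by Case 1.

**Case 3: $a<c$.** Now $n+c\in K$. We first show that $K_-=K\cap[0,c)$ is empty.

Put $\tilde\rho=0$, $\rho'$ or $\rho'-p^c$ according as $U'$ is even, low or high. The birth hypothesis gives $-r<\tilde\rho\le r+1$. If $U'$ is odd, then $r<p^a$. Hence $-p^a<r+\tilde\rho-\rho<2p^a$. By (D),
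$$\|K_-\|\equiv\|I'\|+\epsilon-\|I\|-p^a+(r+\tilde\rho-\rho)\nu\pmod{p^c}.$$
The right side has absolute value less than $p^{n+a+1}$. If $K_-\ne\emptyset$, the left side is a multiple of $p^{n+a+1}$ strictly between $0$ and $p^c$. That is impossible.

Put
$$K'=K\setminus\{n+c\},\qquad h=k-\|K'\|/p^c,\qquad\omega=\sum_{i\in K'}(2p^{i-c}-1).$$
Then $h$ and $\omega\ge0$ are integers, and
$$\|I\|+p^a+(\rho-r+p^c-\rho')\nu=\|I'\|+\epsilon+hp^c,\tag{6}$$
$$|I|+1-\eta=|I'|-\eta'+2h+\omega.\tag{7}$$

We will twice use the following observation.

(†) *If $m\ge0$ is an integer with $mp^c<p^{n+a}$ and $0<\omega\le2m+2$, then $m=0$, $\omega=1$, $n=1$ and $c\ge a+2$.*

Indeed, if $m\ge1$, each $i\in K'$ has $p^{i-c}\ge p\cdot p^{n+a-c}\ge2(m+1)$, making $\omega$ too large. So $m=0$ and $K'=\{c\}$. Then $c>n+a\ge a+1$. Lemma 5.1 puts $n+c-1$ in $K'$, so $n=1$.

*(a)* By (6),
$$(h-\nu)p^c=\|I\|-\|I'\|+p^a+(\rho-r)\nu\ge p^a(1-\nu).$$
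Hence $2h\ge\nu+1=p^n$. By (7), $2h\le|I|-|I'|+1\le n+1$. So $p=2$, $n=h=1$, $I=\{0\}$ and $I'=\emptyset$. The displayed equation now says $0=1+2^a+\rho-r$, which is false.

*(b)* With $J=[n]\setminus I$, the equations are
$$p^a+(\rho-r)\nu=\|J\|+hp^c,\qquad2=|J|+2h+\omega.$$
If $h>0$, then $J=\emptyset$. So $U$ is low and $\rho\le r$, contradicting the first equation.

Thus $h=-m\le0$. Lemma 5.2 gives $|J|\le m+1$, so $0<\omega\le2m+2$. The first equation gives $mp^c<p^{n+a}$. By (†), $n=1$, $I=\emptyset$ and $r=\rho+(p^a-1)/\nu>\rho$. Since $r\le\ell(U)$, the source is not $\hat Y(a,\emptyset)$. So it is $\hat Z(a,\{0\})$.

*(c)* Equation (7) reads $1=|I'|+2h+\omega$, so $h=-m\le0$. If $U'$ is low, then $p^c-\rho'-r\ge1$, and the left side of (6) exceeds $\nu+1$. That is impossible.

So $U'$ is high and $0\notin I'$. From $p^a+mp^c\equiv\|I'\|+1$ we get $|I'|\le m$, hence $0<\omega\le2m+1$. Equation (6) gives $mp^c<p^{n+a}$. By (†), $n=1$, $I'=\emptyset$ and $c\ge a+2$. But then $U'$ is born on page $1+\delta_c(\{1\})\ge p^{c-2}\ge p^a>r$, a contradiction.

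*(d)* Here $r<p^a=\rho$. So the left side of (6) exceeds $\nu+1$, and $h\ge1$. Equation (7) reads $|I|=|I'|+2h+\omega$. If $c\ge a+2$, then $n+c-1\in K'$ and $\omega\ge2p^{n-1}-1\ge n$, which is impossible. So $c=a+1$.

Let $\bar a$ be $a$ reduced modulo $n$. For odd $p$, apply Lemma 5.2 to $\|I\|+p^{\bar a}$. It gives $|I|\le|I'|+h$, a contradiction.

For $p=2$ we have $\|I\|\equiv\|I'\|+1+2^a+(h-1)2^c$. Lemma 5.2 forces $h=1$ and $I=I'\sqcup\{0\}\sqcup\{\bar a\}$. In particular $n\ge2$, and (6) becomes
$$\big((2^a-r)+(2^c-\rho')\big)\nu=2^a-2^{\bar a}.\tag{8}$$
The left side is positive, so $a\ge n\ge2$. By (3) and the parameter table,
$$2^a-r\ge a+\delta_a(\{n\})\ge a+2^{a-1-n}-1,\qquad2^c-\rho'\ge2^{a-n}-1.$$
So the left side of (8) is at least $\tfrac32\,2^{a-n}\cdot\tfrac34\,2^n>2^a$, a contradiction. ∎

**Lemma 5.4 (cancellation).** *Let $\phi$ be a morphism of finitely filtered objects in an abelian category. If $\phi\ne0$, the lowest layer on which it is nonzero maps nontrivially to some layer of the target.*

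*Suppose every nonzero morphism, of the bidegree of $\phi$, from a source layer to a target layer is an isomorphism. Then the induced layers of $\ker\phi$ and $\operatorname{coker}\phi$ are obtained by deleting some pairs of such isomorphic layers.*

*Proof.* For the first claim, take the highest target layer that is met. For the second, let $U$ be the lowest source layer. If $\phi(U)=0$, divide the source by $U$. Otherwise $U$ maps isomorphically to the highest layer it meets; divide the source by $U$ and the target by $\phi(U)$. Now use induction. ∎

## 6. Proof of the theorem

**Proposition 6.1.** *For every $b\ge0$ and every $r$, we have $\mathcal B_r=\mathcal B_r^0$ and $\mathcal C_r=\mathcal C_r^0$ as subobjects of $R$ in $\mathcal M_b$.*

*Proof.* For $b=0$ this follows from Lemma 4.3, since $\beta_0$ kills $\mathcal C_2/\mathcal B_2$. Let $b\ge1$, and assume the result for $b-1$ on all pages. We work in $\mathcal M_b$, so all blocks have level at most $b$.

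Let $R^Y$ be the span of the $Y$-blocks. Filter it by ordering these blocks first by $\|I\|$ and then by level. The blocks $Y(0,\emptyset),\dots,Y(b,\emptyset)$ come first.

On page $r$, call a block *late* if its length is less than $r$. For $2\le r\le p^b+1$ we prove two statements.

**(C$_r$)** We have $\mathcal C_r^0\subset\mathcal C_r$, and the quotient is filtered by late blocks $Z(b,I)$ with $0\in I$. The object $O_r$ is filtered by subobjects of distinct odd blocks born before page $r$.

**(B$_r$)** We have $\mathcal B_r\subset\mathcal B_r^0$, and each layer of $\mathcal B_r\subset R^Y$ is zero or the whole block. The nonzero layers of $O_r$ are whole blocks, and none of level $<b$ is late.

Both hold for $r=2$ by Lemma 4.3. Let $2\le r\le p^b$.

**Step 1: the map $g$.** In this step assume only (C$_r$) and the condition
$$Y(j,\emptyset)\subset\mathcal B_{r+1}\quad\text{whenever }p^j\le r.\tag{$*_r$}$$

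By induction on $b$, the objects $\Phi(\mathcal B_{r+1}/\mathcal B_r)$ and $\Phi(\mathcal C_r/\mathcal C_{r+1})$ are as predicted by Theorem 4.1.

No element of $\mathcal C_2$ involves $\alpha_n$, so no element of $V\mathcal C_r$ involves $\alpha_{n-1}$. Also $V\mathcal C_r\subset\Phi\mathcal C_r=\Phi\mathcal C_r^0$. The remark after Lemma 4.2 therefore gives $V\mathcal C_r=V\mathcal C_r^0$. In particular $\mathcal C_r=\mathcal C_r^0+\mathcal C_r'$. This has two consequences.

* The objects $\Phi(\mathcal B_{r+1}/\mathcal B_r)$ and $\operatorname{coker}\bar V$ together supply exactly the odd blocks born on page $r$.
* We have $\mathcal C_{r+1}^0\subset\mathcal C_r'$. The quotient is filtered by the blocks $Z(j,I)$ of length $r$ with $0\in I$, and the late blocks in (C$_r$).

The layers of $\widetilde O_r$ are subobjects of odd blocks born on or before page $r$. So Proposition 5.3 applies to maps into them.

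We show that $g$ kills $\mathcal C_{r+1}^0$. Suppose first that $Y(a,\emptyset)$ is the lowest block of this form on which $g$ is nonzero. By $(*_r)$ we have $r<p^a$. By Lemma 3.1(2), $g$ kills its generator. This contradicts Proposition 5.3(c).

So all the $Y(j,\emptyset)$ lie in $\mathcal C_{r+1}$, by (1). Lemma 3.1(1) then gives $R^Y\subset\mathcal C_{r+1}$. The remaining layers of $\mathcal C_{r+1}^0$ are $Z$-blocks of length $>r$, and Proposition 5.3(d) shows that $g$ kills them too.

Now apply Proposition 5.3(d) and Lemma 5.4 to
$$g:\mathcal C_r'/\mathcal C_{r+1}^0\to\widetilde O_r.$$
It cancels some $Z$-blocks of length $r$ against their partners. Such a cancellation requires the layer in the partner to be the whole block. Every source block of level $<b$ must cancel, because the kernel $\mathcal C_{r+1}/\mathcal C_{r+1}^0$ vanishes in $\mathcal M_{b-1}$.

By (1) and (2), (C$_{r+1}$) holds. The layers of $O_{r+1}$ are those of $\ker f$ and the blocks born on page $r$, less the cancelled partners.

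**Step 2: the map $f$ does not meet the $Z$-blocks.** Assume (B$_r$) and (C$_r$). Suppose an element of $\mathcal B_{r+1}$ involves a monomial of $Z(c,I)$ with $c\le b$. Multiply it by $\alpha^{[n]\setminus I}$. By Lemma 3.1(1) the product lies in $\mathcal B_{r+1}$, and it involves a monomial of $Z(c,[n])$.

Thus $f$ has nonzero composite with the projection of $R$ onto the quotient spanned by the blocks $Z(j,[n])$, $j\le b$. By (B$_r$), Proposition 5.3(b) applies to the lowest layer on which this composite is nonzero. So $n=1$ and that layer is $U=\hat Z(a,\{0\})$ with $a<b$. The layer of $\ker f$ in $U$ is then a proper subobject.

We obtain a contradiction from a later page. Let $\ell$ be the length of $U$, so $r\le\ell<p^a$. The birth page of $U$ is $\ell(Y(a-1,\emptyset))$, and this is less than $r$. Hence $Y(j,\emptyset)\subset\mathcal B_r$ for all $j<a$, by (B$_r$) and induction on $b$.

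Therefore $(*_m)$ holds for $r\le m\le\ell$, and Step 1 applies on each of these pages in turn. The layer in $U$ can only shrink. But on page $\ell$, Step 1 requires $Z(a,\{0\})$ to cancel against the whole of $U$. This contradiction shows that $\mathcal B_{r+1}\subset R^Y$ in $\mathcal M_b$.

**Step 3: completing the page.** Apply Proposition 5.3(a) and Lemma 5.4 to $f:O_r\to R^Y/\mathcal B_r$. It cancels some $Y$-blocks of length $r$ against their partners. By induction on $b$, these include all such blocks of level $<b$. Proposition 5.3(a) also shows that $O_r\to R^Y/\mathcal B_{r+1}^0$ is zero. So $\mathcal B_{r+1}\subset\mathcal B_{r+1}^0$.

If $p^j\le r$, Lemma 3.1 puts $\beta_j^2$ in $\mathcal B_{r+1}$. So the layer of $\mathcal B_{r+1}$ in $Y(j,\emptyset)$ is nonzero, and hence is the whole block. These blocks form the bottom of the filtration, so $(*_r)$ holds. Step 1 now gives (C$_{r+1}$), and its description of $O_{r+1}$ gives (B$_{r+1}$).

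**Step 4: no block is late.** For $r=p^b+1$, Lemma 3.1(3) gives $\mathcal B_r=\mathcal C_r$ in $\mathcal M_b$. So all four terms of
$$\mathcal B_r\subset\mathcal B_r^0\subset\mathcal C_r^0\subset\mathcal C_r$$
are equal. But in Steps 1 and 3 a block can cancel only on the page equal to its length, so a late even block would still be present. Hence none was ever late.

This proves the proposition for $r\le p^b+1$. On later pages all four subobjects are constant. ∎

*Proof of Theorem 4.1.* Return to the category of modules, and assume the theorem on page $r\ge2$.

Multiplication by $\beta_j$ is injective on monomials and preserves each block of level $j$. So Proposition 6.1, for all $b$, gives
$$\mathcal C_{r+1}\subset\mathcal C_{r+1}^0,\qquad\mathcal B_{r+1}\subset\mathcal B_{r+1}^0+\operatorname{span}\{\alpha^I:I\subset[n]\}.$$

Suppose an element of $\mathcal B_{r+1}$ involved $\alpha^I$. Then $O_r$ would be nonzero in weight $|I|$ and some degree $2d+1$ with $d\equiv\|I\|\pmod\nu$. In an odd block, however, an element of weight $w$ has $d$ congruent to a nonempty sum of fewer than $w$ powers of $p$. This contradicts Lemma 5.2. So $\mathcal B_{r+1}\subset\mathcal B_{r+1}^0$.

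A nonzero module morphism between blocks remains nonzero in $\mathcal M_b$ for large $b$. So Proposition 5.3 and Lemma 5.4 apply to $f:O_r\to\mathcal B_{r+1}^0/\mathcal B_r^0$. By Proposition 6.1 every target block cancels. Thus $\mathcal B_{r+1}=\mathcal B_{r+1}^0$, and $\widetilde O_r$ is filtered by whole blocks.

The submodule $g(\mathcal C_{r+1}^0)$ of $\widetilde O_r$ is $b$-negligible for every $b$, so it is zero. Since $V$ preserves $\mathcal C_{r+1}^0$, equation (1) gives $\mathcal C_{r+1}=\mathcal C_{r+1}^0$.

Finally, $\mathcal C_r'/\mathcal C_{r+1}$ is filtered by the blocks $Z(j,I)$ of length $r$ with $0\in I$. The map $g$ is injective on it, so each of these blocks cancels its partner. By (2) and Lemma 4.2, the layers of $O_{r+1}$ are obtained from those of $O_r$ by adding the blocks born on page $r$ and deleting those of length $r$. This completes the induction, and proves Theorem A and its corollaries. ∎
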